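# Beyond ratio 3 for maximal exploration of trees with energy-constrained agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of $k$ agents, each able to traverse $B$ edges, must visit as many vertices of an unknown tree as possible. Bampas, Chalopin, Das, Hackfeld and Karousatou gave a $3$-competitive algorithm and a lower bound of $2.17$. We give a deterministic $25/9$-competitive algorithm for all $k$ and $B$, and a deterministic algorithm with ratio $2.65+O(1/k)$. We also raise the lower bound to $46/21>2.19$.

## 1. Introduction

We use the model of [1]. All $k$ agents start at the root of an unknown tree, and each can make at most $B$ moves. Visiting a vertex reveals its degree, and all information is shared instantly. An algorithm is *$\rho$-competitive* if, on every instance, the offline optimum visits at most $\rho$ times as many vertices as the algorithm. No additive constant is allowed.

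**Previous results.** Bampas et al. [1] proved that their algorithm Divide & Explore has ratio exactly $3$. They also proved that no deterministic algorithm has ratio below $(5+3\sqrt{17})/8\approx2.171$; see also [2, Chapter 3]. To my knowledge, neither bound has been improved since. Related work such as [3] minimizes the resources needed for complete exploration, which is a different objective.

**New results.**

**Theorem 1.** There is a deterministic algorithm that is $25/9$-competitive for all $k$ and $B$. Here $25/9<2.778$.

**Theorem 2.** There are an absolute constant $C$ and a deterministic algorithm whose ratio is at most $2.65\,k/(k-C)$ for all $k>C$ and all $B$.

**Theorem 3.** No deterministic algorithm has ratio below $46/21>2.19$, even when $k$ is restricted to be large.

Both algorithms use the agents one at a time and do not need to know $k$. The optimal ratio remains open.

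**Idea.** Suppose an agent starts a depth-first search with energy $L$ and runs out of energy $L/3$ edges below its starting point. If the next agent always resumes the search from there, we gain $L/3$ edges per agent. If we split off the unfinished path as a separate task, we gain $2L/3$ edges, but may waste a second agent on that task. Both choices lead to ratio $3$.

We sometimes split the path at an intermediate point and resume from that point. The second agent is then needed only after everything above that depth has been explored, and in that case the optimum is smaller too. A suitable mixture of these choices is good for every final depth.

From [1] we take three ideas: dividing the tree into pieces, serving the highest piece first, and reserving one agent per piece in the analysis. Our lower bound also builds on their construction with long stems and high-degree vertices. All proofs below are self-contained.

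We write $\mathrm{ALG}$ and $\mathrm{OPT}$ for numbers of distinct traversed *edges*. The vertex counts are larger by one, so upper bounds on the ratio carry over. We write $x^+=\max\{x,0\}$.

## 2. The algorithmic framework

Ignore all vertices of depth greater than $B$. The *level* of a vertex is $\ell(v)=B-\operatorname{depth}(v)$. A visited vertex is *open* if it has an unvisited child.

A *job* consists of a vertex, its *anchor*, and two downward paths of visited vertices starting at the anchor, its *stack* and its *spine*. Either path may have length zero. Initially there is one job, anchored at the root, with both paths of length zero.

An agent working on a job stands at the bottom of the stack and repeatedly applies the first applicable rule.

1. If the current vertex is open, move to an unvisited child and push it on the stack.
2. If the stack has positive length, pop the current vertex and move up.
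3. If the spine has positive length, move one step down the spine. The vertex reached becomes the anchor, and both paths now start there.
4. Delete the job and *retire*.

If the agent has no energy for a required move, it *halts*. A halt has the parameters
$$L=\text{level of the anchor},\qquad h=\text{length of the stack},\qquad a=L-h .$$
It is *pending* until it is resolved as described next.

**Main loop.** While there are a job and an unused agent, select a job whose anchor has the highest level. If the job has a pending halt, with stack $v_0,\dots,v_h$, *resolve* it by choosing an integer $c\in[0,h]$.

- **Resume** ($c=h$). Nothing changes.
- **Cut** ($c<h$). Shorten the stack to $v_0,\dots,v_c$. Create a job with anchor $v_{c+1}$, spine $v_{c+1},\dots,v_h$ and a stack of length zero.

Then send an unused agent directly to the bottom of the selected job's stack, and let it work until it halts or retires.

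The first cut of the run, called the *initial cut*, is an exception. It has $c=0$, and the path $v_0,\dots,v_h$ becomes the spine of the initial job instead of forming a new job. We regard this cut as the creator of the initial job.

The *policy* for choosing $c$ is specified in Sections 6 and 7. For every policy, the following facts are immediate.

- Every open vertex lies on the stack or spine of a job.
- The levels of the selected anchors never increase.
- Before the initial cut, the only anchor is the root. After it, the anchor of each job lies on the stack of the halt that created the job.

If no open vertex remains at the end, the algorithm is optimal. We therefore assume that one remains, so all $k$ agents have been used. Define
$$\lambda=\text{the highest level of an anchor at the end of the run}.$$
Then $\lambda\ge1$, and all open vertices have level at most $\lambda$. Resolved halts have $L\ge\lambda$, and halts still pending have $L\le\lambda$.

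## 3. An upper bound on the optimum

Let $F$ be the union of the paths from the root to the final positions of the agents. Regard edges as unit intervals and extend $\ell$ linearly. Suppose that a part of $F$ is *marked* so that:

- **(M1)** For each vertex $b\in F$, all points of its root path with level at least $\lambda+\ell(b)/4$ are marked.
- **(M2)** For each open vertex, all points of its root path with level at least $\lambda$ are marked.

Define the nondecreasing function
$$\omega(y)=\Bigl(1-\frac{4\lambda}{3y}\Bigr)^+,\qquad \omega(0)=0 .$$
The *weight* of an edge of $F$ is its marked length. An explored edge outside $F$ has weight $\omega(\ell(b))$, where $b$ is its deepest ancestor in $F$. Unexplored edges have weight $0$. Let $W$ be the total weight.

**Lemma 4.** $\mathrm{OPT}\le k\lambda+W$.

*Proof.* The *value* of a walk is the sum of $1-\text{weight}$ over its distinct edges. All weights lie in $[0,1]$, so it suffices to show that every walk from the root of length at most $B$ has value at most $\lambda$.

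If the walk uses an unexplored edge, it visits an open vertex. By (M2) it contains marked length at least $B-\lambda$, so its value is at most $\lambda$.

Otherwise, let $v$ be its endpoint and let $b'$ be the deepest ancestor of $v$ in $F$, possibly $v$ itself. Some agent visited $v$ and ended in $F$, so it returned to $b'$. Hence $2\operatorname{depth}(v)-\operatorname{depth}(b')\le B$, that is, $\ell(v)\ge\ell(b')/2$.

Let $b$ be a deepest vertex of $F$ on the walk. The walk traverses each of its edges off the root path of $v$ at least twice. So its number of distinct edges is at most
$$B-\ell(v)/2\le B-\ell(b)/4 .$$
If $\ell(b)\le4\lambda/3$, then (M1) gives marked length at least $B-\lambda-\ell(b)/4$, and the value is at most $\lambda$.

If $\ell(b)>4\lambda/3$, then (M1) shows that all edges of $F$ on the walk are fully marked. There are at least $B-\ell(b)$ of them. At most $3\ell(b)/4$ edges remain, each contributing at most $4\lambda/(3\ell(b))$. ∎

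## 4. Accounting

Fix $\rho\in[5/2,3]$. For a resolved halt, define
$$t=\begin{cases}\lambda+a/4&\text{for a resume},\\ \lambda+\min\{a/4,\lambda/6\}&\text{for a cut},\end{cases}
\qquad s=\bigl(\max\{L,\tfrac76\lambda\}-\max\{a,t\}\bigr)^+,$$
and
$$V=\rho\Bigl(\frac{L+h}2-c\Bigr)-\omega(L)\Bigl(\frac a2-c\Bigr)-s-\lambda-\mathbf 1_{\rm cut}\Bigl(\lambda+\frac{\omega(L)L}2\Bigr).\tag{1}$$
A non-initial cut with $L-c\le\lambda$ receives a *refund* of $5\lambda/6$. Let $U$ be $V$ plus the refund, if there is one.

**Lemma 5.** There is a marking satisfying (M1) and (M2) such that
$$\rho\,\mathrm{ALG}-(k\lambda+W)\ \ge\sum_{\text{resolved halts}}U\;+\;\tfrac56\lambda\cdot\mathbf 1_{\text{some cut is made}} .$$

*Proof.* **The marking.** For each resolved halt, in order of resolution, mark the points of level at least $t$ on the root path of the halted agent. Then, for each remaining job, mark the points of level at least $\lambda$ on the root path of its anchor.

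This gives (M2). Retired agents end at anchors, so $F$ is the union of the root paths of halted agents. A vertex on such a path has level at least $a$. Thus the first step gives (M1) for resolved halts, and the second gives it for pending halts.

When a halt is processed, the root path of its anchor is trivial or has already been marked at all levels at least $7\lambda/6$ by the job's creator. So the halt adds marked length at most $s$.

Consider a remaining job with anchor level $L'$. If no cut was made, it adds nothing. Otherwise its creator has $a\le L'$, so it adds marked length at most
$$\min\{L'/4,\lambda/6\}.\tag{2}$$

**The income of an agent.** An agent's *income* is $\rho$ times the number of edges it discovers, minus the weight of those among them that lie outside $F$. Thus $\rho\,\mathrm{ALG}-W$ equals the total income minus the marked length. Retired agents have nonnegative income.

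Consider an agent that halts with parameters $L,h,a$. Suppose it was sent to a job with anchor level $S\ge L$ and stack length $c^-$, and that $p$ of these $c^-$ edges remain on its final stack. If $p>0$, then $S=L$.

The agent makes $B$ moves and ends at depth $B-a$, so it makes $a/2$ upward moves. It therefore pushes and later pops $a/2-c^-+p$ new edges, and those outside $F$ have weight at most $\omega(S)$. It discovers $h-p$ further edges, all in $F$. Its income is thus at least
$$\rho\frac{L+h}2-\omega(L)\frac a2-\bigl(\rho-\omega(S)\bigr)c^--\bigl(\omega(S)-\omega(L)\bigr)\frac a2-\omega(L)p .\tag{3}$$
We deal with the last three terms in turn.

*The term with $c^-$.* If $c^->0$, the previous halt in this job had level $S$ and was resolved with $c=c^-$. So it suffices to charge $(\rho-\omega(L))c$ to every resolved halt.

*The term with $\omega(S)-\omega(L)$.* These differences telescope over the successive agents of a job. If the job's creator has level $L_0$, then $S,a\le L_0$ for all these agents. The terms therefore sum to at most $\omega(L_0)L_0/2$, which we charge to the creator. If no cut is made, they vanish.

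*The term $\omega(L)p$.* Suppose it is positive. Then $L>4\lambda/3$, so the halt is resolved. Every resolved halt at such a level marks a top segment of its stack of length
$$s\ge\min\{h,\ L-\lambda-a/4\}=\min\{h,\ \tfrac34\omega(L)L+\tfrac14h\}\ge\omega(L)h .$$
This applies both to our halt and to the previous halt in the job. Their stacks share the first $p$ edges, so their marked segments overlap in length at least $\omega(L)p$. Our halt therefore adds marked length at most $s-\omega(L)p$, and this saving cancels the term.

**Paying for $k\lambda$.** Charge $\lambda$ to every resolved halt for its own agent. Charge another $\lambda$ to every cut. The second charge pays for the agent, if any, that retires from the created job or has a pending halt in it at the end. After all charges, a resolved halt is left with at least $V$.

If no cut is made, then $\lambda=B$. The single pending halt has $\rho(B+h)/2\ge\lambda$ left from (3) and pays for its own agent. This proves the lemma in that case.

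Otherwise, each remaining job is of one of two kinds.

- *It has never received an agent.* Its prepaid $\lambda$ is unused. After paying (2), at least $5\lambda/6$ is left.
- *It has a pending halt at level $L'\le\lambda$.* Then $\omega(L')=0$. By (2) and (3), at least $\rho L'/2-L'/4\ge L'$ is left.

A non-initial cut with $L-c\le\lambda$ creates a job of level $L-c-1<\lambda$. This job is never selected, so it pays the refund. Finally, some remaining job has level exactly $\lambda$. It pays no refund and, whichever kind it is, supplies the additional $5\lambda/6$. ∎

## 5. The value of one decision

Put
$$K(L)=\max\{2\lambda,\ L+\tfrac56\lambda,\ \tfrac{67}{40}L\},\qquad e=(L/3-h)^+ .$$

**Lemma 6.**

(a) A resume with $h\le L/3$ has $V\ge\rho(L/3+e/2)-\max\{\lambda,\ 5L/6+e/4\}$.

(b) Every cut has $V\ge\rho(2L/3-e/2-c)-K(L)$.

*Proof.* By homogeneity, take $L=1$. Then $0<\lambda\le1$. Write $\omega=(1-4\lambda/3)^+$.

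(a) Here $a=2/3+e$, so $t\ge7\lambda/6$ and $s=\min\{h,(1-\lambda-a/4)^+\}$. By (1), $V=\rho(1/3+e/2)-D$, where $D=\lambda+s+\frac32\omega e$.

- If $\lambda\ge3/4$, then $\omega=0$ and $D\le\max\{\lambda,1-a/4\}\le\max\{\lambda,5/6\}$.
- If $1/2\le\lambda\le3/4$, then $\omega\le1/3$ and $D\le1-a/4+e/2=5/6+e/4$.
- If $\lambda\le1/2$, then $D\le\lambda+h+\frac32(1-\frac43\lambda)e$. This increases with $\lambda$ and equals $5/6-e/2$ at $\lambda=1/2$.

(b) By (1), $V\ge\rho((1+h)/2-c)-D$, where now $D=2\lambda+s+\omega(1+a)/2$.

First let $h\le1/3$. Then $(1+h)/2=2/3-e/2$ and $s=\min\{h,(1-7\lambda/6)^+\}$. If $\lambda\ge3/4$, then $D\le\max\{2\lambda,1+5\lambda/6\}$. Otherwise
$$D=\min\{2\lambda+h,\ 1+\tfrac56\lambda\}+(1-\tfrac43\lambda)\frac{1+a}2 .$$
This is the minimum of an increasing and a decreasing affine function of $\lambda$, and the two meet at $\lambda=6a/7$. Hence
$$D\le\frac32+\frac{9a}{14}-\frac{4a^2}7\le\frac{211}{126}<\frac{67}{40},$$
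because the quadratic decreases for $a\ge2/3$. In both cases $D\le K(1)$.

Now let $h>1/3$. The quantity $s$ is $1$-Lipschitz in $h$, and $\omega(1+a)/2$ is nonincreasing in $h$. So $D\le K(1)+(h-1/3)$. The excess is covered by the increase of $\rho(1+h)/2$, since $\rho\ge2$. ∎

Call a halt *short* if $h\le(1-2/\rho)L$. Resuming at a short halt gives $V\ge\rho a/2-L\ge0$ by Lemma 6(a).

Both of our policies resume at every short halt and make the initial cut at the first halt that is not short. All later halts that are not short are called *regular*.

## 6. Proof of Theorem 1

Let $\rho=25/9$, so a halt is short if $h\le7L/25$. To *cut to* a real number $\tau\le L$ means to cut with $c=\lfloor L-\tau\rfloor$.

**Policy.** Keep a supply of tokens, initially empty, and at most one stored target. At a regular halt, first discard the stored target if it exceeds $L$. Then apply the first applicable rule.

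1. If a target $\tau$ is stored, cut to $\tau$ and discard it.
2. If there are at least $7$ tokens, spend $7$, cut to $6L/7$, and store the target $13L/14$.
3. If $h\le L/3$, resume and add one token.
4. Otherwise, cut with $c=0$ and add two tokens.

Levels never increase, so all these cuts have $c\le L/7<h$. There are never more than $8$ tokens.

**Analysis.** Put
$$P(L)=\max\{\lambda,6L/7\},\qquad b(L)=\rho L/3-P(L).$$
Then $K(L)\le2P(L)$. The function $b$ is increasing, because $25/27>6/7$.

A regular halt has $e<4L/75$, and hence $5L/6+e/4<6L/7$. By Lemma 6, rule 3 gives $U\ge b(L)$ and rule 4 gives $U\ge2b(L)$. We may therefore replace these halts by their tokens, giving value $b(L)$ to a token issued at level $L$.

For a cut to $\tau$ at a halt that is not short, Lemma 6(b) gives
$$V\ge\rho\bigl(\tfrac{16}{25}L-L+\tau\bigr)-2P(L)=\rho\tau-L-2P(L).\tag{4}$$
For fixed $\tau$, this bound improves when $L$ decreases. Since $L-\lambda$ is an integer, a non-initial cut to $\tau$ receives the refund whenever $\tau\le\lambda$.

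For each use of rule 2, at level $L$, form a *group*. It consists of the seven tokens spent, the cut to $6L/7$, and the later cut to $13L/14$ if that cut is made. The tokens were issued at levels at least $L$, and the later cut is made at a level at most $L$. So a group with both cuts has value at least
$$7b(L)+\rho\Bigl(\frac67+\frac{13}{14}\Bigr)L-2L-4P(L)+\text{refunds}
=\frac{3569}{378}L-\bigl(11P(L)-\text{refunds}\bigr).$$
This is positive, since $3569/378>9.441$ and:

| Range of $\lambda/L$ | Refunds | $11P(L)-\text{refunds}$ |
|---|---|---|
| $(0,\,6/7)$ | none | $66L/7<9.429L$ |
| $[6/7,\,13/14)$ | one | $61\lambda/6<793L/84<9.441L$ |
| $[13/14,\,1]$ | two | $28\lambda/3<9.334L$ |

Suppose the second cut of a group is never made. There are two cases.

- If $\lambda<13L/14$, the missing cut was counted above with no refund and with value $13\rho L/14-L-2P(L)\le-17L/126<0$. So the group still has positive value. This case includes every target that was discarded unused.
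- If $\lambda\ge13L/14$, the target is still stored at the end. This is then the last group, and at most one token lies outside the groups. The group's one cut has $U\ge29L/21-7\lambda/6>0$.

Thus, apart from nonnegative contributions, only the initial cut and at most $8$ tokens remain. Each token has value at least $b(\lambda)=-2\lambda/27$. By (4) with $\tau=L$, the initial cut has value at least $16L/9-2P(L)$. This expression increases with $L$, so it is at least $-2\lambda/9$.

If a cut is made, Lemmas 4 and 5 now give
$$\tfrac{25}9\mathrm{ALG}-\mathrm{OPT}\ \ge\ \Bigl(\frac56-\frac{16}{27}-\frac29\Bigr)\lambda=\frac{\lambda}{54}>0 .$$
If no cut is made, all resolved halts are short, and the same lemmas give $\frac{25}9\mathrm{ALG}\ge\mathrm{OPT}$. ∎

## 7. Proof of Theorem 2

Let $\rho=2.65$, so a halt is short if $h\le13L/53$. We now use many cut positions instead of two. For $x\in[0,1)$, define
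$$Q(x)=\max\Bigl\{\frac{12}5-\frac{2.01}{1-x},\ \ 1-\frac{0.81}{1-x},\ \ 0\Bigr\}.$$
This function is chosen so that
$$\tfrac56\lambda\,Q(1-\lambda/L)=K(L)-\tfrac{67}{40}L .\tag{5}$$
It is continuous and nonincreasing, with $Q(0)=0.39$. Its three expressions are the largest on $[0,1/7]$, $[1/7,0.19]$ and $[0.19,1)$, respectively. Therefore
$$J:=\int_0^1Q(x)\,dx=0.39-2.01\ln\tfrac76-0.81\ln\tfrac{200}{189}<0.0344,$$
and $\gamma:=\rho(2/3-J)-67/40$ is positive.

Let $N$ be a large constant multiple of $100$. For $1\le j\le0.39N$, let $x_j=\max\{x:Q(x)\ge j/N\}$, so $x_j\le0.19$. For each $x\in[0,1)$, exactly $\lfloor NQ(x)\rfloor$ of the $x_j$ are at least $x$. Integrating over $x$ gives $\sum_jx_j\le NJ$.

**Policy.** The regular halts with $h>L/3$ form one class. The other regular halts are classified by $\lfloor Ne/L\rfloor$. Each class cycles through its own list of decisions, one per halt.

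Every list starts with the $0.39N$ cuts $c=\lfloor x_jL\rfloor$. For the class $h>L/3$, it continues with $0.61N$ cuts with $c=0$. For the other classes, it continues with $1.22N$ resumes. All these cuts are legal, since $0.19<13/53$.

**Analysis.** Call a pass through a list *good* if it is complete and all its levels lie in $[(1-1/N)L,\,L]$, where $L$ is its first level.

In a good pass, replace each halt's parameters in the bounds of Lemma 6 by the parameters $L,e$ of the first halt. This changes the sum of the bounds by $O(L)$, with a constant independent of $N$. Each pair of resumes then contributes at least
$$2\rho L/3-K(L)+(\rho-\tfrac12)e .$$

A cut at level $L'\le L$ with $x_j\ge1-\lambda/L$ has $\lfloor x_jL'\rfloor\ge L'-\lambda$, so it receives the refund. By (5), the refunds in the pass total at least $N(K(L)-67L/40)-L$.

Since $e=0$ in the class $h>L/3$, every good pass satisfies
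$$\sum U\ \ge\ N\gamma L+Ne\bigl(0.61(\rho-\tfrac12)-0.39\rho/2\bigr)-O(L)\ \ge\ (N\gamma-O(1))L .$$
Fix $N$ so that this is nonnegative.

It remains to bound the initial cut and the passes that are not good. Every resolved halt with $L\ge100\lambda$ has $V\ge0$. For resumes, this follows from Lemma 6(a). For cuts, use $s\le h$ and $\omega\le1$ in (1), together with $h>0.245L$ and $c\le0.19L$:
$$V\ge(\rho/2-1)L+(\rho-1)h/2-\rho c-2\lambda\ge(0.325+0.202-0.504-0.02)L>0 .$$
Every resolved halt with $L<100\lambda$ has $V\ge-O(\lambda)$, by Lemma 6.

Each class has at most one incomplete pass. Levels never increase, and in a complete pass that is not good they shrink by a factor below $1-1/N$. So each class has only $O(N)$ such passes containing a level in $[\lambda,100\lambda)$. There are $O(N)$ classes, and each pass has $O(N)$ halts.

Hence $\sum U\ge-C\lambda$ over the whole run, for an absolute constant $C$. For $k>C$, Lemmas 4 and 5 give
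$$\rho\,\mathrm{ALG}\ge(k-C)\lambda+W\ge(1-C/k)\,\mathrm{OPT}.\qquad∎$$

## 8. Proof of Theorem 3

The new ingredient compared with [1] is that the optimum also profits from long paths in completely explored parts of the tree.

Fix a deterministic algorithm and order simultaneous moves arbitrarily. For positive integers $m$ and $n$, put
$$k=2m-1,\qquad B=92n,\qquad \sigma=\lfloor\sqrt{kB}\rfloor+1 .$$
The tree consists of $m$ *gadgets*. Each has a *stem*, which is a path of length $24n$ from the root to a *hub*. From each hub hang $\sigma+1$ paths called *legs*. When an agent discovers a leg vertex, the adversary gives it either one child or none. In the second case, the agent *ends* the leg.

An agent's *home* is the gadget of the first hub it reaches. The first agent with a given home is that gadget's *leader*, and the others are its *followers*. An agent that reaches a second hub is a *visitor* there. If it traversed $w$ distinct leg edges at home, it arrives with energy at most $20n-2w$, so it cannot change hubs again.

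**The adversary.**

- A follower ends the leg at every discovery at home.
- A visitor that discovers a vertex at distance $p$ from the hub, with energy $E$ left, ends the leg if and only if $p\ge\sigma$ and $E\ge p$.
- For a leader, let $g$ be the number of leg edges it has discovered at home, including the current one. Let $\beta$ be $g$ minus the largest number of these edges on a single leg, and let $\nu=(10n-\beta)^+$. The leader ends a leg at the first discovery with $2g+\nu\ge68n$. It ends no other leg at home.

**Visitors.** A visitor's *score* is the number of leg edges of the visited gadget that it discovers or that lie on legs it ends. We claim that a visitor arriving with energy $r$ has score at most $r/2+\sigma$.

If $E\ge p$ at all its discoveries, it could return to the hub after the last one, so its score is at most $r/2$.

Otherwise, consider its first discovery with $E<p$. From then on it stays in that leg and does not end it. Its earlier discoveries in that leg were at distance less than $\sigma$ from the hub. So this leg contributes at most $\sigma+E$. The other legs contribute at most $(r-p-E)/2\le r/2-E$. This proves the claim.

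**The algorithm's gain.** Let $k_i$ agents have home $i$. Let the leader discover $g_i$ leg edges at home, of which $\beta_i$ are not on a leg that it ends. If $k_i=0$, put $g_i=\beta_i=0$. Call a gadget *complete* if it is fully explored.

Followers discover at most $\sigma+1$ leg edges per gadget at home. Give each agent that has a home an allowance of $(10n-w)^+$. By the claim, this covers its score as a visitor, up to $\sigma$. The leader's discoveries at home and its allowance total at most $\max\{g_i,10n\}$.

In a complete gadget, each of the $\beta_i$ edges lies on a leg ended by a follower or a visitor. In the first case, it counts toward that follower's $w$. In the second, it counts toward the visitor's score without being discovered by the visitor. Compared with a full allowance of $10n$ per follower, this saves at least $\min\{10n,\beta_i\}$.

Therefore
$$\mathrm{ALG}\le\sum_i\bigl(A_i+10n(k_i-2)\bigr)+O(m\sigma)\le\sum_iA_i+O(m\sigma),$$
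where
$$A_i=24n+\max\{g_i,10n\}+10n-\mathbf 1_{\rm complete}\min\{10n,\beta_i\}.$$
For $k_i=0$, the term in the first sum equals $24n$, the length of the stem.

If there is no leader, or the leader ends no leg, then $g_i<34n$. Thus $A_i\le68n$, and $A_i\le58n$ if the gadget is complete.

Otherwise, take $g,\beta,\nu$ at the moment the leader ends a leg. The quantity $2g+\nu$ grows by at most $2$ per discovery, so $68n\le2g+\nu\le68n+1$. To discover more, the leader must return to the hub, where it has energy at most $68n-2g\le\nu$. So it discovers $j\le\nu$ further edges, and $g_i=g+j$ and $\beta_i\ge\beta+j$.

It follows that $A_i\le34n+g+\nu\le73n+1$. If the gadget is complete, then
$$A_i\le24n+g+\nu\le58n+\nu/2+1 .$$
Moreover, if $\nu>8n$, some leg has length at least $g-\beta\ge24n+\nu/2>28n$.

Every gadget is therefore of one of three types.

| Type | Number | Bound on $A_i$ |
|---|---|---|
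| Incomplete | $m_1$ | $73n+1$ |
| Complete, with a leg of length at least $28n$ | $m_2$ | $63n+1$ |
| Complete, with no such leg | $m_3$ | $62n+1$ |

**The optimum.** After the run, attach $k$ paths of length $B$ to the first unvisited vertex of each unfinished leg. This does not change the run.

Some gadget has $k_i\le1$, and hence no follower. At most one of its legs was ended at length less than $\sigma$. Since $\sigma^2>kB$, one of its legs has a first unvisited vertex $u$ of depth at most $24n+\sigma$.

Use the agents as follows.

- One agent per incomplete gadget walks down $92n$ edges.
- For each of $\lfloor m_2/2\rfloor$ disjoint pairs of gadgets of the second type, one agent walks $20n$ edges down one stem and returns to the root. It then walks $52n$ edges down the other gadget, covering $72n$ edges in total.
- Every other agent takes its own path below $u$ and covers at least $68n-\sigma$ new edges.

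Consequently,
$$\frac{\mathrm{OPT}}{\mathrm{ALG}}\ge\frac{n(160m_1+138m_2+136m_3)-70n-O(m\sigma)}{n(73m_1+63m_2+62m_3)+O(m\sigma)} .$$
Let $n\to\infty$, so that $\sigma/n\to0$, and then let $m\to\infty$. The difference between edge and vertex counts vanishes in this limit. The competitive ratio is therefore at least
$$\min\Bigl\{\frac{160}{73},\frac{138}{63},\frac{136}{62}\Bigr\}=\frac{46}{21}.\qquad∎$$
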